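\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vertex}{vert}
\newcommand{\cS}{\mathcal{S}}

\title{Localizing Homology Classes:\\ A Short Proof of Hardness by Coning Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chen and Freedman \cite{CF07} proved that it is NP-hard to find a cycle of minimum volume, or of minimum diameter, in a given $\mathbb{Z}_2$ homology class. We obtain both statements from one reduction from exact cover. The complex is a row of hollow triangles, with a cone over one path for each set. The only topology used is the formula for the boundary of a cone. The same construction recovers the known constant-factor inapproximability of the volume, and shows that approximating the diameter within a factor below $2$ is NP-hard.
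\end{abstract}

\section{Introduction}
A homology class records a hole in a space, but does not say where the hole is. Applications in graphics and data analysis therefore ask for a small cycle representing the class. The main result of Chen and Freedman \cite{CF07} is that, for two natural meanings of ``small'', finding the best such cycle is NP-hard. This paper gives a short proof of that result.

\paragraph{Problem: Localization.}
The input is a simplicial complex $K$ and a cycle $z_0$ over $\mathbb{Z}_2$. The task is to find a cycle homologous to $z_0$ with the fewest simplices (minimum \emph{volume}), or one in which the largest distance between two vertices is least (minimum \emph{diameter}).

\paragraph{Restrictions.}
We prove hardness already for $1$-cycles in $2$-dimensional simplicial complexes in which all weights and edge lengths are $1$. Hardness for inputs of arbitrary dimension, with arbitrary weights or lengths, follows at once. As in \cite{CF07}, complexes are abstract. The stability results of that paper are independent of its hardness results, and we do not revisit them.

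\paragraph{Related Works.}
The original proof for the volume \cite{CF07} starts from MAX-2SAT with bounded occurrences. Each variable becomes a tube, which must be triangulated so that its two ends are its only short nontrivial cycles, and each clause becomes a cycle sharing edges with these ends. The proof for the diameter is a separate reduction, which builds thin tubes along a planar instance of a multiple-choice cover problem.

Chen and Freedman \cite{CF11} later reduced from the nearest codeword problem, and so ruled out any constant-factor approximation of the volume. They represent the rows of a matrix by circles and its columns by punctured spheres. One must then triangulate the spheres and prove that every cycle can be moved onto the circles without becoming longer; see also the account of Blaser and V{\aa}gset \cite{BV}. Chambers, Erickson and Nayyeri \cite{CEN} proved hardness for graphs embedded on surfaces, by reduction from maximum cut, and Borradaile, Maxwell and Nayyeri \cite{BMN} proved inapproximability on surfaces. These arguments rest on the duality between cuts and boundaries in an embedded graph. They apply to manifolds, which ours does not. For integer $2$-cycles, Dunfield and Hirani \cite{DH} reduce from 1-in-3 SAT, using punctured spheres and a heavily weighted cone.

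Our final counting step comes from coding theory. It is the argument by which Berlekamp, McEliece and van Tilborg \cite{BMT} reduce three-dimensional matching to decoding. Our passage from set cover to inapproximability follows Arora, Babai, Stern and Sweedyk \cite{ABSS}. Exact cover has also been used by Roos Hoefgeest and Slot \cite{RS} for a different topological problem, the minimum homological cut.

\paragraph{Contributions.}
A cycle may run through the interior of a gadget, and so use only part of it. The proofs in \cite{CF07,CF11} have to design triangulations that make this unprofitable. We take as our gadget the \emph{cone over a path}. Using all of it costs exactly two edges, and using any nonempty part of it costs at least two, so partial use needs no separate treatment. No subdivision, weight, embedding or cycle-moving lemma is required. To our knowledge, this gadget has not been used for the problem before.
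\begin{itemize}
\item We prove that minimizing the volume is NP-hard (Theorem~\ref{thm:vol}). The only result quoted is the NP-completeness of exact cover by $3$-sets.
\item After adding some edges to the same complex, we obtain the result for the diameter in a few lines, together with hardness of approximation below the factor $2$ (Theorem~\ref{thm:diam}).
\end{itemize}

\section{Localization}
We identify a chain with its set of simplices, so that addition is symmetric difference. A complex $K$ is given as a list of simplices, and a class $h$ is given by a cycle $z_0$. The members of $h$ are the cycles $z_0+\partial c$. We write $\vertex(z)$ for the set of vertices of the simplices of $z$, and $[n]=\{1,\dots,n\}$.

If $v$ is not a vertex of the chain $A$, let $v*A$ be the chain obtained by adding $v$ to every simplex of $A$. Summing the identity $\partial(vab)=ab+va+vb$ over the edges $ab$ of a $1$-chain $A$ gives
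\begin{equation}\label{eq:cone}
\partial(v*A)=A+v*\partial A .
\end{equation}

\subsection{Volume}

\begin{definition}[Volume]
For a cycle $z$, let $\vol(z)=|z|$.
\end{definition}

Let $\cS$ be a family of subsets of $[n]$. A subfamily is a \emph{cover} if each element of $[n]$ lies in at least one of its sets, and an \emph{exact cover} if each element lies in exactly one. The following problem is NP-complete \cite[Problem SP2]{GJ}.

\begin{problem}[X3C]
Given $n=3q$ and a family $\cS$ of $3$-element subsets of $[n]$, decide whether $\cS$ contains an exact cover.
\end{problem}

We may assume that $q$ is even. If it is odd, add three new elements and the set consisting of them.

\begin{theorem}\label{thm:vol}
It is NP-hard to find a cycle of minimum volume in a given class $h$, even for $1$-dimensional classes of $2$-dimensional complexes.
\end{theorem}

\begin{proof}
From $\cS$ we build a complex $K$ in three steps (Figure~\ref{fig:cone}).
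\begin{enumerate}
\item \textbf{Element Triangles.} Take a path $L=p_0p_1\cdots p_n$. For each $i\in[n]$, add a vertex $x_i$ adjacent to $p_{i-1}$ and $p_i$. Call this graph $G$, and let $t_i=p_{i-1}x_i+x_ip_i+p_{i-1}p_i$ be its $i$th hollow triangle.
\item \textbf{Set Paths.} For $S\in\cS$, let $P_S=L+\sum_{i\in S}t_i$. This is the simple path from $p_0$ to $p_n$ that makes a detour through $x_i$ exactly when $i\in S$.
\item \textbf{Cones.} For $S\in\cS$, add a new vertex $v_S$ and the $2$-simplices of $v_S*P_S$, with their faces.
\end{enumerate}
Let $h$ be the class of $z_0=t_1+\dots+t_n$. The construction takes polynomial time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
\foreach \i in {1,...,6}{
  \draw[gray] (\i-1,0)--(\i-0.5,0.35)--(\i,0)--cycle;
  \node[above] at (\i-0.5,0.35) {$x_{\i}$};}
\foreach \i in {0,...,6}{\node[below] at (\i,0) {$p_{\i}$};}
\draw[very thick] (0,0)--(0.5,0.35)--(1,0)--(2,0)--(2.5,0.35)--(3,0)--(3.5,0.35)--(4,0)--(6,0);
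\begin{scope}[xshift=7.5cm]
\fill[gray!20] (0,0)--(0.5,0.35)--(1,0)--(2,0)--(2.5,0.35)--(3,0)--(3.5,0.35)--(4,0)--(6,0)--(3,3)--cycle;
\foreach \i in {0,...,6}{\draw[gray] (3,3)--(\i,0);}
\foreach \a in {0.5,2.5,3.5}{\draw[gray] (3,3)--(\a,0.35);}
\draw[very thick] (0,0)--(0.5,0.35)--(1,0)--(2,0)--(2.5,0.35)--(3,0)--(3.5,0.35)--(4,0)--(6,0);
\draw[very thick,dashed] (0,0)--(3,3)--(6,0);
\node[above] at (3,3) {$v_S$};
\node[below] at (0,0) {$p_0$};
\node[below] at (6,0) {$p_6$};
\end{scope}
\end{tikzpicture}
\caption{Left: the graph $G$ for $n=6$, with $P_S$ in bold for $S=\{1,3,4\}$. Right: the cone over $P_S$ lets a cycle trade $P_S$ for the two dashed edges.}
\label{fig:cone}
\end{figure}

The $2$-chains of $K$ are the sums $\sum_S v_S*A_S$, where each $A_S$ is an arbitrary set of edges of $P_S$. By \eqref{eq:cone}, the cycles of $h$ are therefore exactly the chains
\begin{equation}\label{eq:all}
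z=\Bigl(z_0+\sum_{S\in\cS}A_S\Bigr)+\sum_{S\in\cS}v_S*\partial A_S .
\end{equation}
The term in parentheses lies in $G$, and $v_S*\partial A_S$ is the set of edges of $z$ at $v_S$. We read off two facts.

\begin{itemize}
\item \textbf{Fact 1:} \emph{If $M\subseteq\cS$ is an exact cover of even size, then $h$ contains the cycle $z_M=\sum_{S\in M}(p_0v_S+v_Sp_n)$.}

Take $A_S=P_S$ for $S\in M$, and $A_S=0$ otherwise. Then $\sum_S A_S=|M|L+z_0=z_0$, so the term in parentheses vanishes. Since $\partial P_S=p_0+p_n$, what remains is $z_M$.

\item \textbf{Fact 2:} \emph{For each $i\in[n]$, every $z\in h$ passes through $x_i$ or through some $v_S$ with $i\in S$.}

If $z$ misses $x_i$, then the edge $x_ip_i$ of $z_0$ is cancelled by some $A_S$. This forces $i\in S$ and $A_S\neq0$. A path contains no nonzero $1$-cycle, so $\partial A_S\ne0$, and $z$ passes through $v_S$.
\end{itemize}

For $z\in h$, let $M(z)=\{S\in\cS: v_S\in\vertex(z)\}$, and let $U(z)$ be the set of elements not covered by $M(z)$. By Fact~2, $x_i\in\vertex(z)$ for every $i\in U(z)$. The vertices $x_1,\dots,x_n$ and $v_S$ ($S\in\cS$) are pairwise nonadjacent, and each vertex of a cycle meets at least two of its edges. Hence
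\begin{equation}\label{eq:vol}
\vol(z)\ \ge\ 2\bigl(|M(z)|+|U(z)|\bigr).
\end{equation}

If $\cS$ contains an exact cover, Fact~1 gives a cycle of $h$ of volume $2q$. Conversely, suppose that $z\in h$ has volume at most $2q$. Counting elements and using \eqref{eq:vol},
\[
3q\ \le\ 3|M(z)|+|U(z)|\ \le\ 3q-2|U(z)|.
\]
Thus $U(z)=\emptyset$ and $|M(z)|=q$. These $q$ triples cover $3q$ elements, so they form an exact cover. The X3C instance is therefore solvable if and only if the minimum volume in $h$ is at most $2q$.
\end{proof}

The construction, the two facts and \eqref{eq:vol} hold for sets of any size. Although this is not needed for our two theorems, it also gives the later strengthening in \cite{CF11}.

\begin{corollary}
For every constant $c\ge1$, it is NP-hard to find a cycle of $h$ whose volume is at most $c$ times the minimum.
\end{corollary}

\begin{proof}
We use the theorem of Bellare, Goldwasser, Lund and Russell \cite{BGLR}, in the form used in \cite{ABSS}. For every constant $\gamma>1$, given a set family $\cS$ and an integer $k\geq 1$, it is NP-hard to distinguish between the following cases: (a) there is an exact cover of size $k$; (b) every cover has size at least $\gamma k$.

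Take $\gamma=3c$. We may assume that $\cS$ is itself a cover, since otherwise (a) visibly fails. If $k$ is odd, add a new element and its singleton, which preserves (b). In case (a), Fact~1 now gives a cycle of volume at most $2(k+1)\le4k$. In case (b), for any $z\in h$, the family $M(z)$ together with one set for each element of $U(z)$ is a cover. So \eqref{eq:vol} gives $\vol(z)\ge 6ck>c\cdot4k$.
\end{proof}

\subsection{Diameter}
Given lengths on the edges of a complex, let $\dist$ be the shortest-path distance in its $1$-skeleton.

\begin{definition}[Diameter]
For a nonzero cycle $z$, let $\diam(z)=\max_{a,b\in\vertex(z)}\dist(a,b)$.
\end{definition}

\begin{theorem}\label{thm:diam}
It is NP-hard to find a cycle of minimum diameter in a given class $h$, or even one whose diameter is less than twice the minimum. This holds for $1$-dimensional classes of $2$-dimensional complexes with unit edge lengths.
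\end{theorem}

\begin{proof}
Build $K$ and $z_0$ from an instance of X3C as above. Add the edge $p_0p_n$, and an edge $v_Sv_T$ for each pair of disjoint sets $S,T\in\cS$. Give every edge length $1$. No $2$-simplex has been added, so the class of $z_0$ consists of the same cycles as before, and Facts~1 and~2 still hold.

If $M$ is an exact cover, the vertices of $z_M$ are pairwise adjacent, so $\diam(z_M)=1$. Conversely, suppose that $z\in h$ has diameter less than $2$, so that its vertices are pairwise adjacent. Then the sets of $M(z)$ are pairwise disjoint, and $|U(z)|=3q-3|M(z)|$ is a multiple of $3$. By Fact~2, $z$ passes through $x_i$ for each $i\in U(z)$. No two of these vertices are adjacent, so $|U(z)|\le1$. Hence $U(z)=\emptyset$, and $M(z)$ is an exact cover.

The minimum diameter is thus $1$ if the instance is solvable, and at least $2$ if it is not.
\end{proof}

The factor cannot be improved unless $\mathrm{P}=\mathrm{NP}$: Chen and Freedman \cite{CF07} compute, in polynomial time, a cycle of minimum radius, and show that its diameter is at most twice the minimum.

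\section{Future Problems}
Our construction leaves two questions about the diameter unanswered.

\textbf{(1)} Our complexes are far from being manifolds. Minimizing the volume remains hard on surfaces \cite{CEN,BMN}. Is $2$ still the best possible approximation factor for the diameter on a triangulated surface?

\textbf{(2)} The first Betti number of our complexes grows with the input. For the volume of $1$-cycles this is unavoidable unless $\mathrm{P}=\mathrm{NP}$, because that problem is fixed-parameter tractable in the Betti number \cite{BCCDW}. Does a bounded Betti number also help with the diameter?

\end{document}
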